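\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\eps}{\varepsilon}

\title{The Maximal Occupation of Critical Branching Random Walks\\ with General Offspring Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V_n$ be the largest number of particles sharing a site in generation $n$ of a critical nearest neighbor branching random walk on $\mathbb Z^d$, $d\ge2$, conditioned to survive to that generation.
(1) For every offspring distribution of finite variance we find the exact order of $V_n$. It is an explicit Orlicz-type norm of the offspring distribution, plus $(\log n)^2$ when $d=2$. This replaces the bounds of Lalley and Zheng by necessary and sufficient conditions.
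(2) For $d\ge3$ and every such distribution, $V_n$ is asymptotically distributed as the maximum of a geometric number of independent variables whose law does not depend on $n$.
(3) If the offspring tail is regularly varying with any index $-\alpha<-1$, so that the variance may be infinite, then $V_n$, rescaled, converges to an explicit Burr law.
(4) For lognormal and sufficiently heavy Weibull tails we prove a law of large numbers with the exact constant.
\end{abstract}

\section{Introduction}

Start one particle at the origin of $\mathbb Z^d$. In each generation every particle is replaced by an independent number of children with law $\mathcal Q=\{Q_l\}_{l\ge0}$. Each child is displaced from its parent by an independent step, uniform on the $2d+1$ lattice points $x$ with $|x|\le1$. Let $\xi$ have law $\mathcal Q$. Throughout, $d\ge2$, $E\xi=1$ and $Q_1<1$. Except in Theorem~\ref{thm:rv} and Remark~\ref{rem:none}, the variance $\sigma^2$ of $\xi$ is finite. Set
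\begin{align*}
Z_n&:=\text{size of generation }n, & U_n(x)&:=\text{number of its particles at }x,\\
V_n&:=\max_xU_n(x), & T(t)&:=P(\xi\ge t),\\
G_n&:=\{Z_n>0\},\quad \pi_n:=P(G_n), & P_n^*&:=P(\,\cdot\mid G_n).
\end{align*}

\begin{dfn}
We write $X_n=O_P(c_n)$ if $X_n/c_n$ is tight under $P_n^*$, and $X_n=o_P(c_n)$ if it tends to $0$ in $P_n^*$-probability. We write $X_n\asymp_Pc_n$ if both $X_n/c_n$ and $c_n/X_n$ are tight under $P_n^*$.
\end{dfn}

Lalley and Zheng \cite[Theorems 2--4]{LZ} proved three bounds on $V_n$. If $d\ge3$ and $E\xi^\alpha<\infty$ for an integer $\alpha\ge2$, then $V_n=O_P(n^{1/\alpha})$. If $\xi$ has an exponential moment, then $V_n=O_P(\log n)$ for $d\ge3$ and $V_n=O_P((\log n)^2)$ for $d=2$. Finally, $V_n\ge\delta\log n$ with probability tending to one, for some $\delta>0$. They also observed that a single large family makes the first bound nearly optimal.

Bai, Chen and Lin \cite{BCL} recently proved the conjecture of \cite{LZ} on the occupation of a typical site in the plane. For $V_n$ they quote the bounds above as the current ones. Thus the order of $V_n$ was known only for $d\ge3$ and exponential tails.

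Our first theorem gives the order in all cases. For $n\ge2$ let
\[
\varphi_n(t)=\begin{cases}n^{t},&0\le t\le1,\\ n\,t^{2/d},&t\ge1,\end{cases}
\]
and let $b_n$ be the solution of
\begin{equation}\label{eq:bn}
E\,\varphi_n(\xi/b_n)=2 .
\end{equation}
The solution exists and is unique, since $E\varphi_n(\xi/b)$ decreases continuously and strictly from $\infty$ to $1$ as $b$ runs over $(0,\infty)$.

\begin{thm}\label{thm:order}
For every critical offspring distribution with finite, positive variance,
\[
V_n\asymp_P b_n\quad\text{if }d\ge3,\qquad\qquad V_n\asymp_Pb_n+(\log n)^2\quad\text{if }d=2.
\]
\end{thm}

No regularity of the tail is assumed. The two branches of $\varphi_n$ describe two ways of crowding a site. The exponential branch accounts for many families of moderate size piling up. The power branch accounts for one large family. A family of size $\xi$, born $j$ generations before time $n$, leaves about $\xi j^{-d/2}$ particles per site, and this exceeds $b$ for about $(\xi/b)^{2/d}$ values of $j$.

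\begin{cor}\label{cor:iff}
\begin{enumerate}
\item[(a)] Let $d\ge2$ and let $\alpha\ge2$ be real. Then $V_n=O_P(n^{1/\alpha})$ if and only if $T(k)=O(k^{-\alpha})$, and $V_n=o_P(n^{1/\alpha})$ if and only if $T(k)=o(k^{-\alpha})$. In particular, $E\xi^\alpha<\infty$ implies $V_n=o_P(n^{1/\alpha})$.
\item[(b)] Let $\nu\ge1$ if $d\ge3$, and $\nu\ge2$ if $d=2$. Then $V_n=O_P((\log n)^\nu)$ if and only if $E\exp(\delta\xi^{1/\nu})<\infty$ for some $\delta>0$.
\end{enumerate}
\end{cor}

So the exponential moment assumed in \cite{LZ} is necessary for their bound when $d\ge3$, but not when $d=2$. In the plane, $V_n\asymp_P(\log n)^2$ exactly when $\sqrt\xi$ has an exponential moment.

In dimensions 3 and higher the whole distribution of $V_n$ is governed by one function of one variable,
\[
\rho(t):=\sup_{m\ge0}P(V_m\ge t).
\]

\begin{thm}\label{thm:law}
Let $d\ge3$. For every critical offspring distribution with finite, positive variance,
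\[
\lim_{n\to\infty}\ \sup_{k\ge1}\left|P_n^*(V_n<k)-\frac1{1+\frac12\sigma^2n\,\rho(k)}\right|=0 .
\]
\end{thm}

The fraction is the distribution function of the maximum of a geometric number, with mean $\sigma^2n/2$, of independent variables with tail $\rho$.

For regular heavy tails the answers are explicit, in the plane as well. Let $P_j(x)$ be the $j$-step transition probability of the underlying random walk, and $p_j=P_j(0)$. Once a final generation $n$ (the \emph{horizon}) is fixed, a particle $u$ of generation $g\le n$ has \emph{depth} $j(u)=n-g$. Write $\xi_u$ for its number of children and $S_u$ for its position, and put
\[
W_n:=\max\{p_{j(u)}\xi_u:\ j(u)\ge1\}.
\]

\begin{thm}\label{thm:rv}
Let $d\ge2$, and let $T$ be regularly varying with index $-\alpha$, where $\alpha>1$. Put $\gamma=\min(\alpha,2)-1$ and $c_\alpha=\sum_{j\ge1}p_j^\alpha$, and choose $a_n$ with $T(a_n)\sim\pi_n$. Then $V_n-W_n=o_P(a_n)$, and for every $t>0$,
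\begin{equation}\label{eq:burr}
\lim_{n\to\infty}P_n^*(V_n>ta_n)=\bigl(1+(t^\alpha/c_\alpha)^\gamma\bigr)^{-1/\gamma}.
\end{equation}
\end{thm}

Here $a_n=n^{1/(\alpha\gamma)+o(1)}$. The variance is infinite when $\alpha<2$.

\begin{thm}\label{thm:rapid}
Suppose that $T>0$ and that $T(ct)/T(t)\to0$ as $t\to\infty$ for each $c>1$. Put $h=-\log T$, and suppose that $h(k)/k$ is asymptotic to a nonincreasing sequence. Assume that $h(k)=o(k)$ if $d\ge3$, and that $h(k)=o(\sqrt k)$ if $d=2$. Then, with $k_n=\max\{k\in\mathbb N:T(k)\ge1/n\}$,
\[
V_n/k_n\longrightarrow1/(2d+1)\quad\text{in }P_n^*\text{-probability}.
\]
\end{thm}

This covers lognormal tails. It also covers $h(k)\sim k^\beta$, where it gives $V_n\sim(\log n)^{1/\beta}/(2d+1)$ for $\beta<1$ if $d\ge3$, and for $\beta<1/2$ if $d=2$. By Theorem~\ref{thm:order}, the conclusion fails for $\beta>1$ and for $\beta>1/2$, respectively.

For a completely arbitrary critical offspring distribution there is no analogue of Theorem~\ref{thm:order}, because $V_n$ need not have a deterministic order (Remark~\ref{rem:none}). Two things are left open. We have no planar version of Theorem~\ref{thm:law}, and in the case of infinite variance we determine the order only for the tails of Theorem~\ref{thm:rv}.

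Several ideas come from earlier work. Proposition~\ref{prop:exp} combines the linearization in \cite[Proposition 13]{LZ} with truncation in the manner of Fuk and Nagaev \cite{Nag}. Lemma~\ref{lem:many} extends the proof of \cite[Theorem 4]{LZ}, and Section~\ref{sec:law} starts from the decomposition used for \cite[Theorem 5]{LZ}. Lemma~\ref{lem:plane} uses high moments and the Paley--Zygmund inequality, as Angel, Hutchcroft and J\'arai \cite{AHJ} did for the total local time; see \cite{BHJ} for thick points of that local time in dimension four. Limit laws for the largest family of a nonspatial critical process are due to Rahimov and Yanev \cite{RY} and Bertoin \cite{Ber}. Large jumps just before the observation time are also what makes the density of a stable superprocess unbounded \cite{MP,FMW}.

Theorem~\ref{thm:order} is proved in Sections~\ref{sec:upper} and \ref{sec:lower}, the latter of which also contains the proof of Corollary~\ref{cor:iff}. Theorems~\ref{thm:law}, \ref{thm:rv} and \ref{thm:rapid} are proved in Sections~\ref{sec:law}, \ref{sec:rv} and \ref{sec:rapid}.

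\medskip\noindent\textbf{Notation and standard facts.}
Constants $c,C$ are positive, may depend on $d$ and $\mathcal Q$, and may change from line to line. We take $n$ large whenever needed.
\begin{itemize}
\item $\mathbb P$ is the one-step Markov operator of the walk, and $\Gamma_n=1+\sum_{j=1}^np_j$. We put $\ell_n=\log n$ if $d\ge3$ and $\ell_n=(\log n)^2$ if $d=2$, so that $\ell_n\asymp\Gamma_n\log n$.
\item For $j\ge1$ we have $P_j(x)\le p_j\le p_1=1/(2d+1)$ \cite[Lemma 11]{LZ}. By standard estimates \cite{LL}, $p_j\asymp j^{-d/2}$ and, for some integer $j_0$,
\begin{equation}\label{eq:rw}
P_j(x)\le Cj^{-d/2}e^{-c|x|^2/j};\qquad P_j(x)\ge cj^{-d/2}\ \text{ if }j\ge j_0,\ |x|\le3\sqrt j .
\end{equation}
\item We have $EU_n(x)=P_n(x)$. The second moment formula \cite[Proposition 25]{LZ} gives
\begin{equation}\label{eq:second}
EU_n(x)^2=P_n(x)+\sigma^2\sum_{i<n}\sum_zP_i(z)P_{n-i}(x-z)^2\le C\Gamma_nP_n(x).
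\end{equation}
\item Each generation has expected size $1$. Among ordered pairs of particles in two given generations, the expected number whose last common ancestor lies in a given generation, earlier than both, is $\sigma^2$.
\item Let $\Psi_n(r)=E[1-(1-r)^{Z_n}]$. The theorems of Kolmogorov and Yaglom \cite[Chapter 1]{AN} say that $\pi_n\sim2/(\sigma^2n)$ and that $\pi_nZ_n$ converges under $P_n^*$ to the unit exponential law. Hence
\begin{equation}\label{eq:yaglom}
r_n/\pi_n\to s\in[0,\infty]\quad\Longrightarrow\quad\Psi_n(r_n)/\pi_n\to s/(1+s),
\end{equation}
where the limit is $1$ if $s=\infty$.
\end{itemize}

\section{Proof of Theorem \ref{thm:order}: The Upper Bound}\label{sec:upper}

\subsection{An exponential inequality}
Fix a horizon $n$ and thresholds $K_1,\dots,K_n>0$. Call a particle $u$ of depth $j\ge1$ \emph{large} if $\xi_u>K_j$. Let $\tilde U_n(x)$ count the particles of generation $n$ at $x$ that have no large ancestor, and let
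\[
X(x)=\sum_{u\text{ large}}\xi_uP_{j(u)}(x-S_u).
\]
For $\lambda>0$ put
\[
\Sigma=\sum_{j=1}^n\Sigma_j,\qquad\Sigma_j=\lambda p_j\,E\bigl[\xi^2e^{\lambda p_j\xi};\ \xi\le K_j\bigr].
\]
The next result does not need a finite variance.

\begin{prop}\label{prop:exp}
Suppose that $0<\theta<\lambda\le1$ and $\theta+\Sigma\le\log(\lambda/\theta)$. Then for all $x$,
\begin{equation}\label{eq:exp}
Ee^{\theta U_n(x)-\lambda X(x)}\le1+\lambda P_n(x),\qquad Ee^{\theta\tilde U_n(x)}\le1+\lambda P_n(x).
\end{equation}
Consequently, for any $A>0$, with probability at least $1-2(2n+1)^dn^{-A}$,
\begin{equation}\label{eq:structure}
V_n\le\frac\lambda\theta\max_xX(x)+\frac{A\log n}\theta .
\end{equation}
\end{prop}

\begin{proof}
Let $H_j(x)$ be the first expectation in \eqref{eq:exp} for horizon $j$ and thresholds $K_1,\dots,K_j$. Put $m_j=\theta e^\theta\prod_{i=1}^j(1+\Sigma_i)$, so that $m_j\le\lambda$. We show by induction that $H_j\le1+m_jP_j$. This holds for $j=0$, because $e^\theta-1\le\theta e^\theta$.

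Assume it for $j-1$, and put $s=m_{j-1}P_j(x)$. Then $\mathbb PH_{j-1}(x)\le1+s\le e^s$. Conditioning on the first generation gives
\[
H_j(x)\le E\exp\bigl\{s\xi-\lambda\xi P_j(x)\mathbf 1_{\{\xi>K_j\}}\bigr\}.
\]
On $\{\xi>K_j\}$ the integrand is at most $1$. Elsewhere it is at most $1+s\xi+s^2\xi^2e^{s\xi}$. Since $s\le\lambda p_j$, we get $H_j(x)\le1+s(1+\Sigma_j)$, which completes the induction.

The proof for $\tilde U_n$ is the same, the integrand being equal to $1$ on $\{\xi>K_j\}$. Finally, \eqref{eq:structure} follows from Markov's inequality and a union bound over $x\in[-n,n]^d$.
\end{proof}

\subsection{Common estimates}
Let $F(t)=E[(\xi/t)^{2/d};\,\xi\ge t]$. Counting the indices $j$ with $p_j\xi\ge t$ shows that
\begin{equation}\label{eq:F}
\tfrac12F(Ct)\le\sum_{j\ge1}T(t/p_j)\le CF(t),\qquad F(Mt)\le M^{-2/d}F(t)\quad(M\ge1).
\end{equation}
By \eqref{eq:bn}, $nF(b_n)\le2$. A first moment bound therefore gives
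\begin{equation}\label{eq:W}
P_n^*(W_n>Mb_n)\le\pi_n^{-1}\sum_{j\ge1}T(Mb_n/p_j)\le CM^{-2/d}.
\end{equation}
Also $T(1)\varphi_n(1/b_n)\le2$, so $b_n\ge c\log n$.

In both cases below we choose $b\ge b_n$ with $b\ge c\ell_n$, and we set
\[
\lambda=2\theta=\frac{\eps\log n}{b}
\]
for a small constant $\eps$. Then $\lambda\Gamma_n\le C\eps$ and $E\varphi_n(\xi/b)\le2$. Put $z_j=\lambda p_j\xi$, and split $\Sigma=\Sigma'+\Sigma''$ according to whether $z_j\le1$ or $z_j>1$. Then
\begin{equation}\label{eq:split}
\Sigma'\le e\lambda\Gamma_nE\xi^2\le C\eps,\qquad\Sigma''\le E\sum_{j\le n}\xi e^{2z_j}\mathbf 1_{\{z_j>1,\ \xi\le K_j\}} .
\end{equation}
At most $C(\lambda\xi)^{2/d}$ indices have $z_j>1$, and there are none unless $\lambda\xi>1$.

\subsection{Dimensions $d\ge3$}
Take $b=Mb_n$ with $M\ge1$, and $K_j=b/p_j$. If $\xi\le K_j$, then $z_j\le\eps\min(\xi/b,1)\log n$. So for $\eps\le1/12$, H\"older's inequality gives
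\[
\Sigma''\le C\lambda^{2/d}E\bigl[\xi^{5/3}\varphi_n(\xi/b)^{1/6}\bigr]\le C\lambda^{2/d}(E\xi^2)^{5/6}\,2^{1/6}\le C\eps^{2/d}.
\]
Thus Proposition~\ref{prop:exp} applies for a small $\eps$ that does not depend on $M$. On $\{W_n\le b\}$ no particle is large, so $X\equiv0$. From \eqref{eq:structure} with $A=d+2$, and from \eqref{eq:W},
\[
\limsup_nP_n^*(V_n>CMb_n)\le CM^{-2/d}.
\]
Hence $V_n=O_P(b_n)$.

\subsection{Dimension $d=2$}
Take $b=b_n+\ell_n$ and $K_j=\max\{b,1/(\lambda p_j)\}$. Now $\lambda\to0$, and the terms of $\Sigma''$ have $\xi\le b$. For $\eps\le1/6$, the Cauchy--Schwarz inequality gives
\[
\Sigma''\le CE\bigl[\xi e^{3\lambda\xi};\ 1/\lambda<\xi\le b\bigr]\le C\,E[\xi^2;\ \xi>1/\lambda]^{1/2}\,\bigl(E\varphi_n(\xi/b)\bigr)^{1/2}\to0 .
\]
So Proposition~\ref{prop:exp} applies for small $\eps$. By \eqref{eq:structure}, it remains to show that $\max_xX(x)=O_P(b)$.

Write $X(x)=\sum_uy_u(x)$, the sum being over large particles, and let
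\[
R=\sum_{u\ne v}\max_x\,y_u(x)y_v(x).
\]
Since $y_u(x)\le W_n$, we have $X(x)^2\le W_nX(x)+R$. Therefore $X(x)\le W_n+\sqrt R$. In view of \eqref{eq:W}, it suffices to prove that $ER\le Cb^2/n$.

Let $u\ne v$ have depths $i\le j$, and let their last common ancestor, which may be $v$, have depth $m\ge j$. By \eqref{eq:rw},
\[
\max_xP_i(x-S_u)P_j(x-S_v)\le\frac C{ij}\,e^{-c|S_u-S_v|^2/j}.
\]
Given the genealogy, $S_u-S_v$ is a walk of $2m-i-j$ steps. The conditional mean of the right side is at most $C/(im)$. This is clear if $m\le2j$. If $m>2j$, the walk has at least $m$ steps, so each of its values has probability at most $C/m$, while $\sum_ze^{-c|z|^2/j}\le Cj$.

The numbers $\mu_j=E[\xi;\,\xi>K_j]$ satisfy
\[
\mu_j\le bF(b)\le2b/n,\qquad\sum_{j\le n}\mu_j\le\lambda\Gamma_nE\xi^2\le C .
\]
Separating the pairs in which $v$ is an ancestor of $u$ from the others, we obtain
\[
ER\le C\sum_{i<j\le n}\frac{\mu_iE\xi^2}{ij}+C\sigma^2\sum_{i\le j<m\le n}\frac{\mu_i\mu_j}{im}\le C\,\frac bn(\log n)^2\le\frac{Cb^2}n .
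\]
This proves the upper bound in Theorem~\ref{thm:order}.\qed

\section{Proof of Theorem \ref{thm:order}: The Lower Bound}\label{sec:lower}

\subsection{Reduction to estimates of $\rho$}
The particles of depth $m$ found independent branching random walks. Hence
\begin{equation}\label{eq:branch}
P(V_n\ge t)\ge\Psi_{n-m}\bigl(P(V_m\ge t)\bigr),\qquad 0\le m\le n.
\end{equation}

\begin{lemma}\label{lem:transfer}
If $t_n>0$ and $n\rho(t_n)\to\infty$, then $P_n^*(V_n\ge t_n)\to1$.
\end{lemma}

\begin{proof}
Choose $m=m(n)$ with $P(V_m\ge t_n)\ge\rho(t_n)/2$. This probability is at most $\pi_m$, so $m=o(n)$. Now apply \eqref{eq:branch} and \eqref{eq:yaglom}.
\end{proof}

\begin{lemma}\label{lem:many}
There is a constant $C_0$ such that, for all integers $k\ge2$ and $m\ge1$,
\[
\rho(\lfloor p_1mk\rfloor)\ge\tfrac12T(k)^{C_0m}.
\]
When $m=1$, the right side can be replaced by $\frac12T(k)$.
\end{lemma}

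\begin{proof}
Fix $l\ge2$ with $Q_l>0$, and put $q=Q_lp_1^l$. Choose $i$ with $m\le l^i<lm$. With probability at least $q^{1+l+\dots+l^{i-1}}\ge q^{lm}$, generation $i$ has $l^i$ particles at the origin. (For $m=1$ we have $i=0$, and this probability is $1$.)

With probability $T(k)^m$, the first $m$ of these particles have at least $k$ children each. The number of those children that stay at the origin is binomial, and it is at least $\lfloor p_1mk\rfloor$ with probability at least $1/2$. Since $T(k)\le T(2)<1$, we can choose $C_0$ so that $q^l\ge T(k)^{C_0-1}$ for all $k\ge2$.
\end{proof}

\subsection{The planar term}

\begin{lemma}\label{lem:plane}
Let $d=2$. Then $\rho(cr^2)\ge e^{-Cr}$ for all large $r$ of the form $r=2^L$.
\end{lemma}

\begin{proof}
Put $t_0=j_0$ and $t_{l+1}=2^{1+r2^{-l}}t_l$ for $0\le l<L$. Let $m=t_L$. Then $m\le j_08^r$, so $\Gamma_m\le Cr$. Take $\lambda=2\theta=\eps/r$ and $K_j=1/(\lambda p_j)$.

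For every horizon $j\le m$ we have $\Sigma\le e\lambda\Gamma_mE\xi^2\le C\eps$. So for small $\eps$, Proposition~\ref{prop:exp} gives $Ee^{\theta\tilde U_j(x)}\le2$, and hence
\begin{equation}\label{eq:upmom}
E\tilde U_j(x)^{2r}\le2\,(2r)!\,\theta^{-2r}\le(Cr^2)^{2r}.
\end{equation}
The truncated means $\mu_j=E[\xi;\,\xi\le K_j]$ lie in $[1-\lambda p_jE\xi^2,1]$. Thus $\prod_{j\le m}\mu_j\ge1/2$ for small $\eps$. Also $E[\binom\xi2;\,\xi\le K_j]\ge c$ when $r$ is large.

Let $f_s(j,\cdot)$ be the result of applying $\mathbb P$ to the function $x\mapsto E\binom{\tilde U_{j-1}(x)}s$. Then $f_1(j,x)\ge P_j(x)/2$ for $j\le m$. For nonnegative integers $y_i$,
\[
\binom{\sum_iy_i}{2s}\ge\sum_i\binom{y_i}{2s}+\sum_{i<i'}\binom{y_i}s\binom{y_{i'}}s .
\]
Conditioning on the first generation therefore gives
\[
E\binom{\tilde U_j(x)}{2s}\ge\mu_jf_{2s}(j,x)+cf_s(j,x)^2 .
\]
Apply $\mathbb P$ and iterate, to get
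\begin{equation}\label{eq:duhamel}
f_{2s}(j,x)\ge c\sum_{1\le i<j}\sum_yP_{j-i}(x-y)f_s(i,y)^2,\qquad j\le m .
\end{equation}

We claim that for some constant $c_1\in(0,1)$ and all $0\le l\le L$,
\[
f_{2^l}(j,x)\ge w_l/j\qquad\text{for }t_l\le j\le m,\ |x|\le\sqrt j,
\]
where $w_0=c_1$ and $w_{l+1}=c_1r2^{-l}w_l^2$. The case $l=0$ follows from \eqref{eq:rw}. For the inductive step, let $j\ge t_{l+1}$, and keep in \eqref{eq:duhamel} only the terms with $t_l\le i\le t_{l+1}/2$ and $|y|\le\sqrt i$. For these, $P_{j-i}(x-y)\ge c/j$ by \eqref{eq:rw}, and each $i$ allows at least $ci$ values of $y$. So the sum is at least $(c/j)\,w_l^2\sum_i1/i\ge(c/j)\,w_l^2\,r2^{-l}$. This proves the claim.

The numbers $v_l=c_1r2^{-l-1}w_l$ satisfy $v_{l+1}=v_l^2$. Hence $w_L\ge v_L=(c_1^2r/2)^r$, and $f_r(m,0)\ge(cr)^r$. It follows that for some site $x$ the variable $Y=\tilde U_{m-1}(x)$ has
\[
EY^r\ge r!\,(cr)^r\ge(c_2r^2)^r .
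\]
By \eqref{eq:upmom} and the Paley--Zygmund inequality for $Y^r$,
\[
P(Y\ge c_2r^2/2)\ge\frac{(EY^r)^2}{4\,EY^{2r}}\ge e^{-Cr}.
\]
Since $V_{m-1}\ge Y$, the lemma follows.
\end{proof}

\subsection{Completion of the proof}
If $d\ge3$, use Lemma~\ref{lem:many} with $k=2$ and $m$ a small multiple of $\log n$. If $d=2$, use Lemma~\ref{lem:plane} with $r$ a small multiple of $\log n$. In both cases $\rho(c_0\ell_n)\ge n^{-1/2}/2$ for some $c_0>0$. By Lemma~\ref{lem:transfer},
\[
P_n^*(V_n\ge c_0\ell_n)\to1 .
\]

It remains to show that $P_n^*(V_n\ge t)\to1$ whenever $t=t_n=o(b_n)$. Passing to subsequences, we may assume that $t\ge c_0\ell_n$, and hence that $b_n\ge10\log n$. By Lemma~\ref{lem:transfer} it suffices to show that $n\rho(t)\to\infty$. Since $\varphi_n(y)\le n(8y)^{2/d}$ for $y\ge1/8$, equation \eqref{eq:bn} implies that one of the following two cases holds.

\medskip\noindent\textbf{Case 1: $E[n^{\xi/b_n};\,\xi<b_n/8]\ge3/2$.}
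Put $\theta=(\log n)/b_n\le1/10$. Some integer $k\in[2,b_n/8)$ satisfies $T(k)\ge e^{-4\theta k}$. Otherwise, summation by parts would give
\[
E[e^{\theta\xi};\,\xi<b_n/8]\le1+\sum_{1\le k<b_n/8}\theta e^{\theta k}T(k)\le1+\theta e^\theta+\frac13<\frac32 .
\]
For this $k$ we have $T(k)\ge n^{-4k/b_n}\ge n^{-1/2}$. Let $m=\max\{1,\lfloor b_n/(8C_0k)\rfloor\}$. Then $mk\ge b_n/(16C_0)$, and $T(k)^{C_0m}\ge n^{-1/2}$ if $m>1$. Lemma~\ref{lem:many} gives $\rho(cb_n)\ge n^{-1/2}/2$. Hence $n\rho(t)\to\infty$.

\medskip\noindent\textbf{Case 2: $nF(b_n/8)\ge1/2$.}
By \eqref{eq:F} and $t=o(b_n)$, we have $n\sum_{j\ge1}T(2t/p_j)\to\infty$. Let $m=\lceil n/t\rceil$, so that $m=o(n)$. Chebyshev's inequality gives
\[
\sum_{j>m}T(2t/p_j)\le\frac C{t^2m}=o(1/n).
\]
Therefore $\mu:=\sum_{j=1}^mT(2t/p_j)$ satisfies $n\mu\to\infty$.

With horizon $m$, let $B$ be the number of particles $u$ of depth at least $1$ with $p_{j(u)}\xi_u\ge2t$. Then $EB=\mu$. Counting separately the pairs in which one particle is an ancestor of the other,
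\[
EB^2\le\mu+\sigma^2m\mu^2+2\mu\sum_{j=1}^mE[\xi;\,p_j\xi\ge2t]\le\mu+\sigma^2m\mu^2+C\mu\Gamma_n/t .
\]
Since $\Gamma_n/t\to0$, we get $P(B>0)\ge\mu^2/EB^2\ge c\min(\mu,1/m)$.

On $\{B>0\}$, let $u$ be the first such particle in breadth-first order, and let $j$ be its depth. Given $u$ and $\xi_u$, the number of its descendants at $S_u$ in generation $m$ is a sum of $\xi_u$ independent variables. Each has mean $p_j$ and, by \eqref{eq:second}, variance at most $C\Gamma_np_j$. By Chebyshev's inequality, the sum is at least $t$ with probability at least $1-C\Gamma_n/t$. Thus $\rho(t)\ge c\min(\mu,1/m)$, and again $n\rho(t)\to\infty$.\qed

\subsection{Proof of Corollary \ref{cor:iff}}
By Theorem~\ref{thm:order}, each assertion about $V_n$ is equivalent to the same assertion about $b_n$. Since $T(b_n)\le2/n$, all the stated tail conditions are necessary.

For sufficiency in (a), let $\kappa=\limsup_kk^\alpha T(k)<\infty$ and $b=Mn^{1/\alpha}$. Splitting the expectation at $b/(3\log n)$ and at $b/2$,
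\[
E\varphi_n(\xi/b)\le e^{1/3}+\sqrt n\;T\Bigl(\frac b{3\log n}\Bigr)+\frac{2n}b\,E[\xi;\,\xi>b/2]\le e^{1/3}+C_\alpha\kappa M^{-\alpha}+o(1).
\]
Hence $b_n\le b$ eventually, for large $M$. If $\kappa=0$, this holds for every $M>0$.

For (b), note that $\varphi_n(y)\le\exp(y^{1/\nu}\log n)$ for all $y\ge0$ once $\log n\ge\nu$. With $b=M(\log n)^\nu$ this gives $E\varphi_n(\xi/b)\le E\exp((\xi/M)^{1/\nu})$, which is at most $2$ for large $M$.\qed

\section{Proof of Theorem \ref{thm:law}}\label{sec:law}

\subsection{Strategy}
With horizon $n$, call the set of generation-$n$ descendants of a particle of depth $m$ a \emph{clan of age $m$}. Inequality \eqref{eq:branch} ignores the sites where several clans together reach a level that none reaches alone. We show that for clans of age $\delta n$ such sites are negligible.

No estimate of the tail of $U_n(x)$ is used beyond the second moment. The point is that two related clans are more likely to meet when their common ancestor is recent. If distantly related clans often combined to reach level $k$, then closely related ones would do so more often, and $\rho(k)$ would be much larger than $1/n$.

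\subsection{Overlapping clans}
Let $D_m$ be the largest value of $|x|$ over the sites occupied in generation $m$, with $D_m=0$ if there are none.

\begin{lemma}\label{lem:radius}
For $m\ge1$ and $A\ge1$, $\ P(D_m\ge A\sqrt m)\le Cm^{-1}e^{-cA^2}$.
\end{lemma}

\begin{proof}
Use horizon $m$, and let $m_i=\lfloor m2^{-i}\rfloor$. Since $\sum_{i\ge1}2^{-i/4}<6$, the event implies the following for some $i\ge1$. Some particle of depth $m_i$ has descendants in generation $m$, and lies at distance at least $A\sqrt m\,2^{-i/4}/6$ from its ancestor of depth $m_{i-1}$. This displacement takes at most $2^{1-i}m$ steps. By Hoeffding's inequality, the expected number of such particles is at most
\[
C\pi_{m_i}\exp(-cA^22^{i/2})\le Cm^{-1}2^i\exp(-cA^22^{i/2}).
\]
Now sum over $i$.
\end{proof}

Let $U$ and $U'$ be independent copies of $U_m$. For a given level $k$ define
\[
f(z)=P\bigl\{\exists x:\ U(x)\ge1,\ U'(x-z)\ge1,\ U(x)+U'(x-z)\ge k\bigr\}.
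\]

\begin{lemma}\label{lem:pair}
For all large $m$, all $k\ge1$ and all $A\ge2$,
\[
\sum_zf(z)\le Cm^{d/2-2}\bigl(A^{d+2}m\rho(k)+e^{-cA^2}\bigr).
\]
\end{lemma}

\begin{proof}
We have $f(z)\le2\pi_mP(D_m\ge|z|/2)$ for $z\neq0$. By Lemma~\ref{lem:radius}, the terms with $|z|>A\sqrt m$ contribute at most $Cm^{d/2-2}e^{-cA^2}$.

For the other terms, let $L=\lceil A^2m\rceil$ and use horizon $2L+m$. Let $H$ be the event that at least two particles of generation $L$ have descendants at the horizon. Since $P(Z_L\ge L)\ge c/L$ and $\pi_{L+m}\ge c/L$, we have $P(H)\ge c/L$.

Condition on the genealogy up to generation $2L$, and on the set of particles of generation $2L$ that have descendants at the horizon. These data determine $H$. On $H$, let $v$ and $w$ be the first and last members of that set in lexicographic order. They have different ancestors in generation $L$, so $S_w-S_v$ is a walk of between $2L$ and $4L$ steps. By \eqref{eq:rw}, it takes each value $z$ with $|z|\le A\sqrt m$ with probability at least $cL^{-d/2}$.

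The clans of $v$ and $w$, seen from their founders, have law $P_m^*$. They are independent of each other and of $S_w-S_v$. Therefore
\[
\rho(k)\ge P(V_{2L+m}\ge k)\ge cL^{-1-d/2}\,\pi_m^{-2}\sum_{|z|\le A\sqrt m}f(z),
\]
which is the required bound.
\end{proof}

\begin{prop}\label{prop:tip}
Let $d\ge3$, $\delta\in(0,1)$ and $M=\lfloor\delta n\rfloor$. Suppose that $k=k(n)\to\infty$ and $n\rho(k)=O(1)$. Then the probability that $V_n\ge k$, while no clan of age $M$ has $k$ or more members at one site, is $o(1/n)$.
\end{prop}

\begin{proof}
Fix a small $\eta\in(0,\delta/4)$, and let $m=\lfloor\eta n\rfloor$. On the event in question there is a site $x$ with $U_n(x)\ge k$ such that either
\begin{enumerate}
\item[(i)] at least three clans of age $m$ are present at $x$; or
\item[(ii)] exactly two are present, and the last common ancestor of their founders has depth greater than $M$.
\end{enumerate}

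Consider (i). Let $R$ be the number of nonempty clans of age $m$. Then $P(R\ge1)=\pi_n$ and $P(R>R_0)\le\pi_m/R_0$. Given the positions of their founders, the nonempty clans are independent, with shifts of $P_m^*$ as their laws. By the first moment formula and \eqref{eq:second},
\[
P_m^*(U_m(x)\ge1)\le Cm^{-1/2},\qquad\sum_xP_m^*(U_m(x)\ge a)\le Cm/a^2 .
\]
If $R\le R_0$ and (i) holds, then one clan has at least $k/R_0$ members at $x$, and two others are present there. This has conditional probability at most
\[
CR_0^3\cdot m(R_0/k)^2\cdot m^{-1}=CR_0^5/k^2\to0 .
\]
So $\limsup_n nP(\text{i})\le C/(\eta R_0)$ for every $R_0$. Hence $P(\text{i})=o(1/n)$.

For (ii), sum over the depth $j$ of the last common ancestor:
\[
P(\text{ii})\le\sigma^2\sum_{j>M}\sum_zP_{2(j-m)}(z)f(z)\le CM^{1-d/2}\sum_zf(z).
\]
Apply Lemma~\ref{lem:pair}, noting that $\eta^{d/2-2}\le\eta^{-1/2}$. We get
\[
\limsup_n nP(\text{ii})\le C'\eta^{-1/2}\bigl(A^{d+2}\eta+e^{-cA^2}\bigr),
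\]
where $C'$ does not depend on $\eta$ or $A$. Take $A=\log(1/\eta)$ and let $\eta\to0$.
\end{proof}

\subsection{Completion of the proof}
By passing to subsequences, it suffices to show the following. If $k=k(n)\ge1$ and $\rho(k)/\pi_n\to s\in[0,\infty]$, then $P_n^*(V_n\ge k)\to s/(1+s)$. For $s=0$ this follows from the definition of $\rho$, and for $s=\infty$ it is Lemma~\ref{lem:transfer}.

Let $0<s<\infty$. Then $k\to\infty$, because $\rho$ is nonincreasing and, by Lemma~\ref{lem:many}, positive. Proposition~\ref{prop:tip} gives
\[
P(V_n\ge k)\le\Psi_{n-\lfloor\delta n\rfloor}(\rho(k))+o(1/n).
\]
Use \eqref{eq:yaglom} and let $\delta\to0$, to obtain
\begin{equation}\label{eq:lawup}
P(V_n\ge k)\le(1+o(1))\,\frac{\rho(k)}{1+s}.
\end{equation}
This is the upper bound.

For the lower bound, choose $m=m(n)$ with $P(V_m\ge k)\sim\rho(k)$. Since this probability is at most $\pi_m$, we have $m=O(n)$. Suppose that $m/n\to\tau>0$ along a subsequence. Then \eqref{eq:lawup}, applied with horizon $m$, gives $P(V_m\ge k)\le(1+o(1))\rho(k)/(1+s\tau)$, a contradiction. So $m=o(n)$. Now \eqref{eq:branch} and \eqref{eq:yaglom} give $\liminf_nP_n^*(V_n\ge k)\ge s/(1+s)$.\qed

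\section{Regularly Varying Tails: Proof of Theorem \ref{thm:rv}}\label{sec:rv}

By \cite[Theorem 8.1.6]{BGT}, the hypothesis implies that $E(1-s)^\xi-1+s$ is regularly varying at $0$ with index $1+\gamma$. Slack's theorem \cite{Sl} then says that $\pi_n$ is regularly varying with index $-1/\gamma$, and that
\begin{equation}\label{eq:slack}
r_n/\pi_n\to s\in(0,\infty)\quad\Longrightarrow\quad\Psi_n(r_n)/\pi_n\to(1+s^{-\gamma})^{-1/\gamma}.
\end{equation}
Thus $a_n=n^{1/(\alpha\gamma)+o(1)}$ and $a_n\pi_n\to0$. For fixed $J$ we have $\pi_{n-J}\sim\pi_n$, so the total variation distance between $P_{n-J}^*$ and $P_n^*$ tends to zero.

Fix $\eps>0$ and take $K_j=\eps a_n/p_j$.

\subsection{The large families}
Fix $\alpha'\in(1,\alpha)$. By Potter's bounds \cite[Theorem 1.5.6]{BGT}, the expected number of large particles of depth $j$ is $P(\xi>K_j)\le C_\eps\pi_np_j^{\alpha'}$. Since $d\ge2$, the series $\sum_jp_j^{\alpha'}$ converges. So the total number $B$ of large particles is $O_P(1)$, and
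\begin{equation}\label{eq:deep}
\lim_{J\to\infty}\limsup_nP_n^*\{\text{some large particle has depth}>J\}=0 .
\end{equation}

Let $B_J$ be the number of large particles in the subtree of one particle of depth $J$, including that particle. Put $q_J=P(B_J\ge1)$. Then $q_0=0$ and
\[
q_j=P(\xi>K_j)+E\bigl[1-(1-q_{j-1})^\xi;\ \xi\le K_j\bigr].
\]
By dominated convergence, the last term is $(1+o(1))q_{j-1}$. Hence, for fixed $J$,
\begin{equation}\label{eq:qJ}
q_J\sim EB_J\sim\pi_n\eps^{-\alpha}\sum_{j=1}^Jp_j^\alpha,\qquad P(B_J\ge2)\le EB_J-q_J=o(\pi_n).
\end{equation}
The probability that there is a large particle of depth at most $J$ is $\Psi_{n-J}(q_J)$, and this event is contained in $G_{n-J}$. Since $\eps>0$ is arbitrary, \eqref{eq:slack}--\eqref{eq:qJ} prove \eqref{eq:burr} with $W_n$ in place of $V_n$. In particular $W_n=O_P(a_n)$. It remains to show that $V_n-W_n=o_P(a_n)$.

\subsection{Comparison of $V_n$ and $W_n$}
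Let $\eps<1$. For fixed $j$, consider the large particles $u$ of depth $j$ that have fewer than $(1-\eps)p_j\xi_u$ descendants at $S_u$ in generation $n$. By the weak law of large numbers, their expected number is $o(\pi_n)$. Together with \eqref{eq:deep}, this shows that with $P_n^*$-probability tending to one,
\begin{equation}\label{eq:rvlow}
V_n\ge(1-\eps)W_n-\eps a_n .
\end{equation}

For the reverse inequality, take $\lambda=(1+\eps)\theta=\delta\log n/(\eps a_n)$, so that $\lambda p_jK_j=\delta\log n$. For $0<\gamma'<\gamma$ we have $E\xi^{1+\gamma'}<\infty$, and so $E[\xi^2;\,\xi\le K]\le CK^{1-\gamma'}$. Using $p_j\le C/j$,
\[
\Sigma\le Cn^\delta\log n\sum_{j=1}^nK_j^{-\gamma'}\le n^{\delta+1-\gamma'-\gamma'/(\alpha\gamma)+o(1)}.
\]
The number $1-\gamma-1/\alpha$ equals $-1/\alpha$ if $\alpha\ge2$, and $-(\alpha-1)^2/\alpha$ if $\alpha<2$. It is negative in both cases. So we can fix $\gamma'$ and $\delta$, independently of $\eps$, such that $\Sigma\to0$.

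By \eqref{eq:structure} with $A=d+1+1/\gamma$, with $P_n^*$-probability tending to one,
\begin{equation}\label{eq:rvup}
V_n\le(1+\eps)\max_xX(x)+C\eps a_n,
\end{equation}
where $C$ does not depend on $\eps$. Since $X(x)\le BW_n$, this already gives $V_n=O_P(a_n)$.

Suppose that two large particles of depth at most $J$ contribute to the same sum $X(x)$. Then their ancestors of depth $J$ either coincide or lie within distance $2J$ of each other. Given generation $n-J$, the probability of this is at most
\[
Z_{n-J}\,P(B_J\ge2)+(4J+1)^d\,Z_{n-J}V_{n-J}\,q_J^2 .
\]
Under $P_{n-J}^*$ both $\pi_nZ_{n-J}$ and $V_{n-J}/a_n$ are tight. So the bound tends to zero in probability, by \eqref{eq:qJ} and $a_n\pi_n\to0$. By \eqref{eq:deep}, it follows that $\max_xX(x)\le W_n$ with $P_n^*$-probability tending to one. Combine this with \eqref{eq:rvlow} and \eqref{eq:rvup}, and let $\eps\to0$.\qed

\begin{remark}\label{rem:none}
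At $\alpha=1$ there may be no deterministic order at all. The following example is a case of the limit theorem of Nagaev and Wachtel \cite{NW}; we include the short argument.

Take a critical law with $T(k)\sim2/(k\log^2k)$, and put $L_n=\log(1/\pi_n)$. Then
\[
1-\pi_{n+1}/\pi_n=\sum_{k\ge1}T(k)\bigl(1-(1-\pi_n)^{k-1}\bigr)\sim2/L_n .
\]
Hence $L_n\sim2\sqrt n$ and $L_{n+1}-L_n\sim n^{-1/2}$. For $t>0$ and $m=\lfloor t\sqrt n\rfloor$, we get $L_m\sim2\sqrt t\,n^{1/4}$ and
\[
E\bigl[1-(1-\pi_m)^{Z_n}\bigm|G_n\bigr]=\pi_{n+m}/\pi_n\to e^{-t}.
\]
For each $\eps>0$, the integrand tends to $1$ where $\log Z_n\ge(1+\eps)L_m$, and to $0$ where $\log Z_n\le(1-\eps)L_m$. Since $Z_n(2n+1)^{-d}\le V_n\le Z_n$, it follows that
\[
P_n^*\bigl(\log V_n>2\sqrt t\,n^{1/4}\bigr)\to e^{-t}.
\]
So $V_n\asymp_Pc_n$ fails for every deterministic sequence $c_n$.
\end{remark}

\section{Rapidly Varying Tails: Proof of Theorem \ref{thm:rapid}}\label{sec:rapid}

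The hypotheses imply that $T$ decays faster than every power. Since $h(k_n+1)>\log n$, they also imply that $k_n/\ell_n\to\infty$. Fix $\eps\in(0,1/4)$.

For the lower bound, note that $nT((1-\eps)k_n)\to\infty$. Lemma~\ref{lem:many} with $m=1$, together with Lemma~\ref{lem:transfer}, gives
\[
P_n^*\bigl(V_n\ge\lfloor(1-\eps)p_1k_n\rfloor\bigr)\to1 .
\]

For the upper bound, put $K=(1+\eps)k_n$ and $K_j=Kp_1/p_j$. Then $nT(K)\to0$. Since $T(2t)\le T(t)/4$ for large $t$, we have $T(K_j)\le Cp_j^2\,T(K)$. So the expected number of large particles is $o(1/n)$. Hence $U_n=\tilde U_n$ with $P_n^*$-probability tending to one.

Take
\[
\lambda=(1+\eps)\theta=\frac{(1-2\eps)\log n}{p_1K},
\]
so that $\lambda\Gamma_n\to0$. For integers $k\le K_j$,
\[
\lambda p_jk\le(1-2\eps)\min(k/K,1)\log n .
\]
If $k>k_n$, then $h(k)>\log n$. If $k_0\le k\le k_n$, with $k_0=k_0(\eps)$ large, the monotonicity hypothesis gives
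\[
\frac{h(k)}k\ge(1-\eps)\frac{h(k_n+1)}{k_n+1}\ge(1-\eps)\frac{\log n}K .
\]
In both cases $\lambda p_jk\le(1-\eps)h(k)$. Therefore, uniformly in $j$ and $n$,
\[
E\bigl[\xi^2e^{\lambda p_j\xi};\ \xi\le K_j\bigr]\le C_\eps+\sum_kk^2T(k)^\eps<\infty .
\]
It follows that $\Sigma\le C_\eps\lambda\Gamma_n\to0$, so Proposition~\ref{prop:exp} applies. Markov's inequality for $e^{\theta\tilde U_n(x)}-1$ gives
\[
\sum_xP\Bigl(\tilde U_n(x)\ge\frac{\log n}\theta\Bigr)\le\frac\lambda{n-1}=o(\pi_n).
\]
Since $(\log n)/\theta=(1+\eps)^2p_1k_n/(1-2\eps)$ and $\eps$ is arbitrary, the theorem follows.\qed

\end{document}
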